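\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newenvironment{proof}{{\em Proof.}}{\hspace*{\fill}$\Box$\vspace{2mm}}

\begin{document}

\title{How large a planar graph can be drawn\\ on the vertices of another one?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
It is proven that any planar graph with $n$ vertices and any planar graph with at most $\lceil n/6\rceil$ vertices have crossing-free straight-line drawings such that every vertex of the second lies on a vertex of the first. This determines, up to a constant factor, the largest size for which a simultaneous geometric embedding without mapping is guaranteed; the previous lower bound was $\Omega(\sqrt n)$. It is also proven that there is a set of $\lceil n/2\rceil+1$ points that every planar graph with $n$ vertices can use as vertex locations. Hence planar graphs have universal point subsets of linear size. Both proofs are constructive. They find a linear number of vertices on which two partial orders, defined by a Schnyder realizer, never make conflicting demands.
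\end{abstract}

\section{Introduction and Overview}\label{se:introduction}

Drawing several planar graphs on one set of points is a central topic in graph drawing. In the version \emph{without mapping}, the algorithm chooses the points and also decides which vertex of each graph goes to which point. Each graph must be drawn with straight-line edges and without crossings, while edges of different graphs may cross.

Brass et al.~\cite{Brass} introduced this problem. They showed that a planar graph and any number of outerplanar graphs, all with $n$ vertices, can be drawn on the same $n$ points, and they asked whether this is possible for every two planar graphs. It is not possible for many planar graphs at once: Cardinal, Hoffmann, and Kusters~\cite{CHK} proved that for $n\geq 15$ no set of $n$ points supports all of them, and Steiner~\cite{Steiner} showed that $O(\log n)$ graphs can already be incompatible. If unused points are allowed, a recent construction of Gordon~\cite{Gordon} supports all planar graphs with $n^{1+o(1)}$ points.

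Angelini, Evans, Frati, and Gudmundsson~\cite{AEFG} posed the question about two graphs in quantitative form. Let $G$ and $H$ be planar graphs, with $H$ no larger than $G$. A \emph{simultaneous geometric embedding without mapping} of $G$ and $H$ is a pair of planar straight-line drawings in which every vertex of $H$ lies on a vertex of $G$. What is the largest $k(n)\leq n$ such that this exists whenever $G$ has $n$ vertices and $H$ has at most $k(n)$ vertices? They obtained the bound $n/2$ for a relaxation in which edges are curves.

The known straight-line bounds all draw $H$ first, in an arbitrary way, and then force $G$ through the resulting points. Di Giacomo, Liotta, and Mchedlidze~\cite{DLM} proved that $\Omega(\sqrt{\log n})$ arbitrary locations can be prescribed, and $\lceil\sqrt[3]{n}\rceil$ locations in one-sided convex position. Dujmovi\'c~\cite{Duj}, building on Bose et al.~\cite{Bose}, obtained $k(n)=\Omega(\sqrt n)$, which is to our knowledge the best published bound. Better bounds are known for special graphs $G$, namely $\Omega(n)$ for treewidth three~\cite{DaLozzo} and $\Omega(n^{0.8}/\Delta^4)$ for maximum degree $\Delta$~\cite{DM}. This route cannot lead to a linear bound in general, because some planar graphs have only $O(n^{0.986})$ vertices on a line in any planar straight-line drawing~\cite{RV}; see the survey~\cite{Survey}. We choose the drawing of $H$ with care instead, and show that $k(n)=\Theta(n)$. The drawing of $H$ does not even depend on $G$.

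\begin{theorem}\label{th:main}
Let $n\geq 4$ and let $H$ be a planar graph with at most $\lceil n/6\rceil$ vertices. $H$ has a planar straight-line drawing, with vertex set $Q$, such that every $n$-vertex planar graph has a planar straight-line drawing in which each point of $Q$ is a vertex.
\end{theorem}

A point set with the property stated for $Q$ is called a \emph{universal point subset} for the $n$-vertex planar graphs. Angelini et al.~\cite{Subsets} introduced these sets and constructed one of size $\lceil\sqrt n\rceil$. They also showed that in one-sided convex position the size is at most $2\lceil n/3\rceil+2$. If the points need not support a given graph, our bound improves and comes within a factor $4/3+o(1)$ of this limit.

\begin{theorem}\label{th:convex}
For every $n\geq 4$, the $n$-vertex planar graphs have a universal point subset of size $\lceil n/2\rceil+1$ in one-sided convex position.
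\end{theorem}

\paragraph{Overview of the proof technique.}
The starting point is an idea of Di Giacomo, Liotta, and Mchedlidze~\cite{DLM}: a Schnyder realizer defines three partial orders, and any two internal vertices are comparable in at least one of them. In~\cite{DLM} this yields a single chain with $\sqrt[3]{n}$ vertices. Here we do not pass to a chain. One of the orders controls the $x$-coordinates, and the other two together control the $y$-coordinates. Theorem~\ref{th:main} is obtained as follows.

\begin{description}
\item[Step~1:] Both graphs are augmented to maximal plane graphs.
\item[Step~2:] $H$ is drawn on a \emph{separable} set $Q$ of points whose heights grow very fast.
\item[Step~3:] A set $S$ of at least $n/6$ vertices of $G$ is found such that each pair in $S$ is constrained in \emph{exactly one} coordinate.
\item[Step~4:] Vertices of $S$ are assigned to the points of $Q$ so that all these constraints hold.
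\item[Step~5:] The other vertices of $G$ are inserted in the gaps, and the added edges are discarded.
\end{description}

Several ingredients are known, and we prove them in the form we need. Exponentially stretched point sets, and the drawing used in Step~2, are due to Bannister, Cheng, Devanny, and Eppstein~\cite{BCDE}. The order used for the $x$-coordinates is the frame order of Bose et al.~\cite{Bose}. Step~3 uses a count of leaves that goes back to Bonichon, Le Sa\"ec, and Mosbah~\cite{BLM} and to Zhang and He~\cite{ZH}. Step~4 uses the conjugate orders of Dushnik and Miller~\cite{DuMi}, and it is an elementary case of a surjectivity theorem of Gaetz and Gao~\cite{GG} about linear extensions of such orders. The new point is that every planar graph contains a pair of conjugate orders of linear size, and that these orders are the only obstacle to prescribing stretched vertex locations.

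Section~\ref{se:preliminaries} collects definitions and standard facts. Theorem~\ref{th:main} is proven in Section~\ref{se:main} and Theorem~\ref{th:convex} in Section~\ref{se:convex}. Section~\ref{se:conclusions} discusses what remains open.

\section{Preliminaries}\label{se:preliminaries}

All graphs are simple. A \emph{plane graph} is a planar graph with a fixed embedding, and it is \emph{maximal} if all its faces are triangles. Every plane graph with at least three vertices can be made maximal by adding edges. The coordinates of a point $a$ are $x(a)$ and $y(a)$. A point set is in \emph{one-sided convex position} if it is in convex position and its leftmost and rightmost points are consecutive on the convex hull.

\paragraph{Schnyder realizers.}
Let $G$ be a maximal plane graph with $n\geq 4$ vertices, and let $r_1,r_2,r_3$ be its external vertices in counterclockwise order. A \emph{realizer} of $G$~\cite{Schnyder89,Schnyder90} directs the internal edges and colors them $1,2,3$ so that two conditions hold. First, the internal edges at $r_i$ are directed toward $r_i$ and have color $i$. Second, each internal vertex has exactly one outgoing edge of each color, and its edges appear in the counterclockwise order
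\begin{equation}\label{eq:rule}
\text{outgoing }1,\quad \text{incoming }3,\quad \text{outgoing }2,\quad \text{incoming }1,\quad \text{outgoing }3,\quad \text{incoming }2,
\end{equation}
where each group of incoming edges may be empty. A cyclic renaming of the colors and of the external vertices gives a realizer again.

The edges of color $i$ form a tree $T_i$, rooted at $r_i$, that contains all internal vertices. For an internal vertex $v$, let $p_i(v)$ be its parent in $T_i$ and let $P_i(v)$ be the path of $T_i$ from $v$ to $r_i$. Let $L_i$ be the set of \emph{leaves} of $T_i$, that is, of internal vertices with no incoming edge of color $i$. We use the following facts, in which $\{i,j,k\}=\{1,2,3\}$. The first three are due to Schnyder~\cite{Schnyder89,Schnyder90}; for the last one see~\cite{Felsner,OdM}.

\begin{description}
\item[(S1)] The paths $P_1(v),P_2(v),P_3(v)$ pairwise share only $v$. They divide the external triangle into three closed regions, where $R_i(v)$ is bounded by $P_j(v)$, $P_k(v)$, and the edge $r_jr_k$. In particular, $R_i(v)\cap R_j(v)=P_k(v)$.
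\item[(S2)] If an internal vertex $u$ lies in $R_i(v)$, then $R_i(u)\subseteq R_i(v)$.
\item[(S3)] Reversing the edges of $T_j$ and $T_k$, and keeping those of $T_i$, gives an acyclic digraph.
\item[(S4)] $G$ has a realizer in which no internal face is a counterclockwise directed cycle.
\end{description}

By~(\ref{eq:rule}), every edge of color $i$ that enters an internal vertex $v$ lies in $R_i(v)$.

\paragraph{Two partial orders.}
Let $\prec_x$ and $\prec_y$ be the transitive relations on $V(G)$ generated, over all internal vertices $v$, by
\[
p_1(v)\prec_x v\prec_x p_2(v),\qquad\qquad p_1(v)\prec_y v,\quad p_2(v)\prec_y v,\quad v\prec_y p_3(v).
\]
By (S3), both are strict partial orders. We have $r_1\prec_x r_2$. In $\prec_y$, the vertices $r_1$ and $r_2$ precede all internal vertices, and $r_3$ follows all other vertices. An external vertex never has both a predecessor and a successor in the same order.

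A map $\varphi$ from a set $S\subseteq V(G)$ to the plane is \emph{monotone} if, for all $u,v\in S$,
\[
u\prec_x v\ \Rightarrow\ x(\varphi(u))<x(\varphi(v))\qquad\text{and}\qquad u\prec_y v\ \Rightarrow\ y(\varphi(u))<y(\varphi(v)).
\]

\section{Point Sets that Support a Given Graph}\label{se:main}

This section proves Theorem~\ref{th:main}. In Section~\ref{ss:tools} we show that a monotone placement of some vertices on suitable points always extends to a planar drawing, and we draw the smaller graph on such points. In Section~\ref{ss:orders} we find many vertices of the larger graph that have a monotone placement on these points.

\subsection{Drawing Tools}\label{ss:tools}

A finite point set is \emph{steep} if no two of its points share a coordinate, and each point lies strictly above every line through two lower points. No three points of a steep set are collinear. Moreover, if $c$ is the highest of three points $a,b,c$ of a steep set, then
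\begin{equation}\label{eq:orient}
a,b,c\text{ are in counterclockwise order if and only if }x(a)<x(b).
\end{equation}

\begin{lemma}\label{le:steep}
Let $q\geq 2$ be an integer. A finite set of points $(i,q^j)$, with integers $1\leq i\leq q$ and $j\geq 1$, is steep if no two of its points share a coordinate.
\end{lemma}
\begin{proof}
Let $c$ be higher than $a$ and $b$, and let $h=\max\{y(a),y(b)\}$. The slope of the line $ab$ has absolute value less than $h$. Hence at abscissa $x(c)$ the line has height less than $h+(q-1)h=qh\leq y(c)$.
\end{proof}

\begin{lemma}\label{le:planar}
Let $G$ be a maximal plane graph with a realizer. Every monotone bijection from $V(G)$ to a steep set defines a planar straight-line drawing of $G$.
\end{lemma}
\begin{proof}
We identify the vertices with their points. By monotonicity and~(\ref{eq:rule}), the edges from an internal vertex to lower vertices form one counterclockwise interval in the embedding of $G$. This interval starts with the outgoing edge of color $1$ and ends with the outgoing edge of color $2$.

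Consider an internal face with vertices $a,b,c$, in counterclockwise order in the embedding, named so that $c$ is the highest. We claim that $x(a)<x(b)$. There are three cases.
\begin{itemize}
\item The higher of $a,b$ is external. It is not $r_3$, which is the highest vertex of $G$. Since $r_1$ and $r_2$ are the two lowest vertices, $\{a,b\}=\{r_1,r_2\}$. The counterclockwise order gives $a=r_1$ and $b=r_2$.
\item The higher of $a,b$ is the internal vertex $b$. Counterclockwise around $b$, the edge $bc$ is immediately followed by $ba$. The first goes to a higher vertex and the second to a lower one, so $a=p_1(b)$.
\item The higher of $a,b$ is the internal vertex $a$. Counterclockwise around $a$, the edge $ab$ is immediately followed by $ac$. The first goes to a lower vertex and the second to a higher one, so $b=p_2(a)$.
\end{itemize}
In each case $a\prec_x b$, which proves the claim. By~(\ref{eq:orient}), every internal face is drawn as a counterclockwise triangle.

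Let $z$ be a point on no edge of the drawing, and add up the winding numbers of these triangles around $z$. Each term is $0$ or $1$. The internal edges cancel, so the sum is the winding number of the external triangle, which is at most $1$. Therefore the triangles have pairwise disjoint interiors. Since no three vertices are collinear, no edge passes through a vertex. If two edges crossed, then an internal face incident to the first and an internal face incident to the second would be distinct and would overlap near the crossing. Hence the drawing is planar.
\end{proof}

We now fix the points that will be prescribed. For $n\geq 4$, let
\[
q=n(n+1)\qquad\text{and}\qquad Z_n=\{(ni,\,q^{nj}) : 1\leq i,j\leq n\}.
\]
A \emph{pattern} is a nonempty subset of $Z_n$ in which no two points share a coordinate. Patterns are steep by Lemma~\ref{le:steep}.

\begin{lemma}\label{le:extend}
Let $G$ be an $n$-vertex maximal plane graph with a realizer, let $S\subseteq V(G)$, and let $\varphi$ be a monotone bijection from $S$ to a pattern in $Z_n$. Then $G$ has a planar straight-line drawing in which each $v\in S$ lies at $\varphi(v)$.
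\end{lemma}
\begin{proof}
Order $S$ by the $x$-coordinates given by $\varphi$. The union of this order with $\prec_x$ is acyclic. Indeed, a cycle must use the order on $S$, and by monotonicity the $x$-coordinate would increase from each vertex of $S$ on the cycle to the next one. So there is a linear order on $V(G)$ that extends both.

The vertices of $S$ have $x$-coordinates in $\{n,2n,\dots,n^2\}$, and at most $n-1$ vertices are not in $S$. Hence the other vertices can be given distinct integer $x$-coordinates in $[1,q]$ that realize this linear order. In the same way we extend $\prec_y$, and give the other vertices $y$-coordinates $q^j$ with distinct positive integer exponents. The resulting map is monotone, and its image is steep by Lemma~\ref{le:steep}. Lemma~\ref{le:planar} applies.
\end{proof}

A pattern $Q$ is \emph{separable} if it is a single point, or if it is the union of two separable patterns $Q_1$ and $Q_2$ such that $Q_1$ lies entirely to the left of $Q_2$, and either entirely below or entirely above $Q_2$. The construction in the next lemma is essentially that of~\cite{BCDE}.

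\begin{lemma}\label{le:guest}
Every planar graph $H$ with $1\leq m\leq n$ vertices has a planar straight-line drawing whose vertex set is a separable pattern in $Z_n$.
\end{lemma}
\begin{proof}
If $m\leq 3$, any pattern with $m$ points will do. Otherwise we may assume that $H$ is a maximal plane graph, and we fix a realizer of $H$. Order the children of each vertex $z$ of $T_1$ counterclockwise, starting from the edge $z\,p_1(z)$, or from the edge $r_1r_2$ if $z=r_1$. Let $A$ be the preorder of $T_1$ that visits children in this order, and let $B$ be the preorder that visits them in the opposite order. Call two vertices \emph{unrelated} if neither is an ancestor of the other in $T_1$. Unrelated vertices appear in opposite orders in $A$ and in $B$.

We claim that if $u$ and $v$ are unrelated internal vertices with $u\in R_3(v)$, then $u$ precedes $v$ in $A$. Let $z$ be their lowest common ancestor in $T_1$, and let $e_u$ and $e_v$ be the edges by which $P_1(u)$ and $P_1(v)$ enter $z$. By (S2), $P_1(u)$ lies in $R_3(v)$. At $z$, this region occupies the angle that runs counterclockwise from $z\,p_1(z)$, or from $r_1r_2$, to $e_v$. So $e_u$ comes before $e_v$, as claimed.

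Let $v$ be an internal vertex. Its parent $p_1(v)$ precedes it in both preorders. Suppose that $w=p_2(v)$ is internal. Then $w\notin P_1(v)$ by (S1), and $v\notin P_1(w)$ because $w\prec_y v$. So $v$ and $w$ are unrelated, and $w\in R_3(v)$. By the claim, $w$ precedes $v$ in $A$, and hence $v$ precedes $w$ in $B$. Suppose now that $w=p_3(v)$ is internal. Then $w\notin P_1(v)$ by (S1). If $v$ is an ancestor of $w$ in $T_1$, then $v$ precedes $w$ in $A$. Otherwise they are unrelated and $v\in R_3(w)$, and the claim gives the same conclusion.

It follows that the list $(B,r_3,r_2)$ extends $\prec_x$ and the list $(r_2,A,r_3)$ extends $\prec_y$. Place the vertex that is $i$-th in the first list and $j$-th in the second at the point $(ni,q^{nj})$. By Lemma~\ref{le:planar}, the drawing is planar.

It remains to check that the pattern is separable. The vertices of any subtree of $T_1$ are consecutive in both lists. The subtrees of the children of a vertex $z$ appear in opposite orders in the two lists, so each lies entirely above and to the left of the next. The vertex $z$ lies below and to the left of all of them. By induction, $T_1$ occupies a separable pattern. Finally, $r_3$ lies above and to the right of $T_1$, and $r_2$ lies below and to the right of all other vertices.
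\end{proof}

\subsection{Large Sets with Complementary Orders}\label{ss:orders}

Throughout this subsection $G$ is an $n$-vertex maximal plane graph, with $n\geq4$, equipped with a realizer. Part~(a) of the next lemma is the comparability lemma of~\cite{DLM}, with two of its three orders merged into $\prec_y$. Parts~(b) and~(c), which are close to the incomparability lemma of~\cite{DLM}, identify the pairs that are constrained in both coordinates.

\begin{lemma}\label{le:compare}
Let $u$ and $v$ be distinct internal vertices of $G$.
\begin{enumerate}
\item[(a)] They are comparable in $\prec_x$ or in $\prec_y$.
\item[(b)] If $u\prec_y v$ and $u\prec_x v$, then $u\in P_1(v)$.
\item[(c)] If $u\prec_y v$ and $v\prec_x u$, then $u\in P_2(v)$.
\end{enumerate}
\end{lemma}
\begin{proof}
The vertex $u$ lies in some region $R_i(v)$, and $r_i$ does not. Hence $P_i(u)$ meets the boundary of this region, in a vertex $z$ of $P_j(v)$ for some $j\neq i$. Follow $P_i(u)$ from $u$ to $z$, and then $P_j(v)$ backward from $z$ to $v$. This shows that $u\prec_x v$ if $(i,j)=(2,1)$, that $v\prec_x u$ if $(i,j)=(1,2)$, that $u\prec_y v$ if $i=3$, and that $v\prec_y u$ if $j=3$. Thus (a) holds.

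A sequence of generating relations that leads from one internal vertex to another uses only internal vertices. Consider a generating relation $s\prec_y t$ between internal vertices. Either $s$ is $p_1(t)$ or $p_2(t)$, or an edge of color $3$ enters $t$ from $s$. In all cases $s\in R_3(t)$. Consider next a generating relation $s\prec_x t$ between internal vertices. Either $s=p_1(t)$ or $t=p_2(s)$, and in both cases $s\in R_2(t)$ and $t\in R_1(s)$. Applying (S2) repeatedly, we get
\[
u\prec_y v\ \Rightarrow\ u\in R_3(v),\qquad u\prec_x v\ \Rightarrow\ u\in R_2(v),\qquad v\prec_x u\ \Rightarrow\ u\in R_1(v).
\]
Now (b) and (c) follow from $R_3(v)\cap R_2(v)=P_1(v)$ and $R_3(v)\cap R_1(v)=P_2(v)$.
\end{proof}

Write $u<^{+}v$ if $u\prec_x v$ or $u\prec_y v$. Write $u<^{-}v$ if $u\prec_x v$ or $v\prec_y u$.

\begin{lemma}\label{le:linear}
The relation $<^{+}$ is a linear order on $L_2$, and $<^{-}$ is a linear order on $L_1$.
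\end{lemma}
\begin{proof}
By Lemma~\ref{le:compare}(a), each of the two relations holds in at least one direction between any two internal vertices. Suppose that $<^{+}$ holds in both directions between two vertices of $L_2$. We can name them so that $u\prec_y v$ and $v\prec_x u$. Then $u\in P_2(v)$ by Lemma~\ref{le:compare}(c), so $u$ has an incoming edge of color $2$, a contradiction. Similarly, if $<^{-}$ holds in both directions between two vertices of $L_1$, we can name them so that $u\prec_x v$ and $u\prec_y v$. Then $u\in P_1(v)$ by Lemma~\ref{le:compare}(b), again a contradiction.

So each relation is a tournament on the respective set, and it is the union of two transitive relations. In a directed triangle, two of the three arcs would belong to the same transitive relation. These arcs are consecutive, so they would imply the reverse of the third arc, which is impossible. A tournament without directed triangles is a linear order.
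\end{proof}

On $L_1\cap L_2$ both linear orders are available, one for each way of splitting a separable pattern.

\begin{lemma}\label{le:assign}
Let $Q$ be a separable pattern and let $S\subseteq L_1\cap L_2$ with $|S|=|Q|$. There is a monotone bijection from $S$ to $Q$.
\end{lemma}
\begin{proof}
We use induction on $|Q|$; a single point is trivial. Let $Q$ be split into separable patterns $Q_1$ and $Q_2$ as in the definition, with $Q_1$ on the left.

If $Q_1$ lies below $Q_2$, let $S_1$ consist of the first $|Q_1|$ vertices of $S$ in $<^{+}$, and let $S_2=S\setminus S_1$. By Lemma~\ref{le:linear}, the only relations that can hold between $u\in S_1$ and $v\in S_2$ are $u\prec_x v$ and $u\prec_y v$. If $Q_1$ lies above $Q_2$, define $S_1$ and $S_2$ in the same way from $<^{-}$. Then the only relations that can hold are $u\prec_x v$ and $v\prec_y u$.

In both cases, these relations are respected by every map that sends $S_1$ to $Q_1$ and $S_2$ to $Q_2$. It suffices to combine the two monotone bijections given by induction.
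\end{proof}

It remains to find a realizer with many common leaves. The first bound below is essentially due to Zhang and He~\cite{ZH}.

\begin{theorem}\label{th:leaves}
Every maximal plane graph $G$ with $n\geq 4$ vertices has a realizer with $|L_2|\geq (n-2)/2$, and a realizer with $|L_1\cap L_2|\geq n/6$.
\end{theorem}
\begin{proof}
Take a realizer as in (S4), and let $\lambda=|L_1|+|L_2|+|L_3|$. A \emph{source} of an internal face is a vertex at which both edges of the face are outgoing. A face has at most one source, and a source is an internal vertex. By~(\ref{eq:rule}), $v\in L_i$ if and only if the outgoing edges of $v$ with the other two colors are consecutive around $v$. Hence $\lambda$ is the number of internal faces that have a source.

Each of the $3(n-3)$ internal edges runs counterclockwise along exactly one of its two faces. We count these incidences face by face.
\begin{itemize}
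\item Three internal faces contain an external edge. Each of them has a source, and exactly one of its two internal edges runs counterclockwise.
\item Any other face with a source has at most two counterclockwise edges, because the two edges at the source run in opposite senses.
\item A face without a source is a directed cycle. By (S4), it has no counterclockwise edge.
\end{itemize}
Thus $3(n-3)\leq 3+2(\lambda-3)$, that is, $\lambda\geq 3(n-2)/2$. So one of the three trees has at least $(n-2)/2$ leaves.

For an internal vertex $v$, let $\ell(v)$ be the number of sets $L_i$ that contain $v$. Since $\binom{\ell}{2}\geq \ell-1$ for every integer $\ell\geq0$,
\[
|L_1\cap L_2|+|L_2\cap L_3|+|L_3\cap L_1|=\sum_v\binom{\ell(v)}{2}\geq\lambda-(n-3)\geq\frac n2 .
\]
So two of the trees have at least $n/6$ common leaves. Each of the two statements follows by a cyclic renaming of the colors.
\end{proof}

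\subsection{Putting All Together}

\paragraph{Proof of Theorem~\ref{th:main}.}
By Lemma~\ref{le:guest}, $H$ has a planar straight-line drawing whose vertex set is a separable pattern $Q\subseteq Z_n$. This drawing depends only on $H$ and $n$.

Let $G$ be any $n$-vertex planar graph. Embed it and add edges until it is maximal. By Theorem~\ref{th:leaves}, it has a realizer with $|L_1\cap L_2|\geq\lceil n/6\rceil\geq|Q|$. Choose $S\subseteq L_1\cap L_2$ with $|S|=|Q|$. Lemma~\ref{le:assign} gives a monotone bijection from $S$ to $Q$, and Lemma~\ref{le:extend} extends it to a planar straight-line drawing. Deleting the added edges leaves the required drawing of $G$. \hspace*{\fill}$\Box$

\medskip

In terms of the question of Angelini, Evans, Frati, and Gudmundsson, we obtain the following.

\begin{corollary}
For $n\geq 4$, every $n$-vertex planar graph and every planar graph with at most $\lceil n/6\rceil$ vertices admit a simultaneous geometric embedding without mapping. Hence $k(n)=\Theta(n)$.
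\end{corollary}

\section{One-sided Convex Point Sets}\label{se:convex}

A pattern that increases from left to right needs only the order $<^{+}$. So we can use all leaves of one tree instead of the common leaves of two, and the bound improves by a factor of three.

\paragraph{Proof of Theorem~\ref{th:convex}.}
Let $m=\lceil n/2\rceil+1$ and let $Q=\{(ni,q^{ni}) : 1\leq i\leq m\}$. Since $m\leq n$, this is a pattern in $Z_n$. By~(\ref{eq:orient}), any three of its points, taken from left to right, are in counterclockwise order. Hence $Q$ is in one-sided convex position.

Let $G$ be an $n$-vertex planar graph, which we may again assume to be a maximal plane graph. By Theorem~\ref{th:leaves}, it has a realizer with $|L_2|\geq m-2$. By Lemma~\ref{le:linear}, we can choose vertices $v_2<^{+}v_3<^{+}\dots<^{+}v_{m-1}$ of $L_2$. Let $v_1=r_1$ and $v_m=r_3$. In neither $\prec_x$ nor $\prec_y$ does $r_1$ have a predecessor or $r_3$ a successor. Therefore each of the relations $v_i\prec_x v_j$ and $v_i\prec_y v_j$ implies $i<j$, and the map that sends $v_i$ to $(ni,q^{ni})$ is monotone. By Lemma~\ref{le:extend}, it extends to a planar straight-line drawing of $G$. \hspace*{\fill}$\Box$

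\medskip

Applying Theorem~\ref{th:convex} to two graphs of equal size bounds the number of points that they need together.

\begin{corollary}
For $n\geq 4$ and any two $n$-vertex planar graphs, there is a set of at most $\lfloor 3n/2\rfloor-1$ points that contains the vertices of a planar straight-line drawing of each.
\end{corollary}

\section{Conclusions and Open Problems}\label{se:conclusions}

We have shown that every planar graph with $\lceil n/6\rceil$ vertices can be drawn on vertices of every planar graph with $n$ vertices, and that universal point subsets of size $\lceil n/2\rceil+1$ exist. This settles the order of growth in both problems, and it does so beyond the range that arbitrary prescribed locations can reach.

We have not determined the constants. In particular, the original question of Brass et al., whether $k(n)=n$, is not answered here. A first step would be to reach $n/2$, which is the bound known when edges may be curves~\cite{AEFG}. For universal point subsets in one-sided convex position, the largest size lies between $\lceil n/2\rceil+1$ and $2\lceil n/3\rceil+2$. Finally, our coordinates are integers with $O(n^2\log n)$ bits, and it would be interesting to know whether linear bounds can be achieved on a grid of polynomial size.

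\begin{thebibliography}{99}\small

\bibitem{Subsets} P.~Angelini, C.~Binucci, W.~Evans, F.~Hurtado, G.~Liotta, T.~Mchedlidze, H.~Meijer, and Y.~Okamoto. Universal point subsets for planar graphs. In \emph{Proc.\ ISAAC}, 2012.

\bibitem{AEFG} P.~Angelini, W.~Evans, F.~Frati, and J.~Gudmundsson. SEFE without mapping via large induced outerplane graphs in plane graphs. \emph{J.\ Graph Theory} 82, 2016.

\bibitem{BCDE} M.~J. Bannister, Z.~Cheng, W.~E. Devanny, and D.~Eppstein. Superpatterns and universal point sets. \emph{J.\ Graph Algorithms Appl.} 18(2):177--209, 2014.

\bibitem{BLM} N.~Bonichon, B.~Le Sa\"ec, and M.~Mosbah. Wagner's theorem on realizers. In \emph{Proc.\ ICALP}, 2002.

\bibitem{Bose} P.~Bose, V.~Dujmovi\'c, F.~Hurtado, S.~Langerman, P.~Morin, and D.~R. Wood. A polynomial bound for untangling geometric planar graphs. \emph{Discrete Comput.\ Geom.} 42, 2009.

\bibitem{Brass} P.~Brass, E.~Cenek, C.~A. Duncan, A.~Efrat, C.~Erten, D.~Ismailescu, S.~G. Kobourov, A.~Lubiw, and J.~S.~B. Mitchell. On simultaneous planar graph embeddings. \emph{Comput.\ Geom.} 36, 2007.

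\bibitem{CHK} J.~Cardinal, M.~Hoffmann, and V.~Kusters. On universal point sets for planar graphs. \emph{J.\ Graph Algorithms Appl.} 19, 2015.

\bibitem{DaLozzo} G.~Da Lozzo, V.~Dujmovi\'c, F.~Frati, T.~Mchedlidze, and V.~Roselli. Drawing planar graphs with many collinear vertices. arXiv:1606.03890.

\bibitem{DLM} E.~Di Giacomo, G.~Liotta, and T.~Mchedlidze. How many vertex locations can be arbitrarily chosen when drawing planar graphs? arXiv:1212.0804.

\bibitem{Duj} V.~Dujmovi\'c. The utility of untangling. \emph{J.\ Graph Algorithms Appl.} 21, 2017.

\bibitem{DM} V.~Dujmovi\'c and P.~Morin. Dual circumference and collinear sets. arXiv:1811.03427.

\bibitem{Survey} V.~Dujmovi\'c and P.~Morin. Free sets in planar graphs: history and applications. arXiv:2403.17090.

\bibitem{DuMi} B.~Dushnik and E.~W. Miller. Partially ordered sets. \emph{Amer.\ J.\ Math.} 63, 1941.

\bibitem{Felsner} S.~Felsner. Lattice structures from planar graphs. \emph{Electron.\ J.\ Combin.} 11, R15, 2004.

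\bibitem{GG} C.~Gaetz and Y.~Gao. Separable elements and splittings of Weyl groups. \emph{Adv.\ Math.} 374, 2020.

\bibitem{Gordon} T.~Gordon. Almost linear universal point sets for planar graphs. arXiv:2609.10916.

\bibitem{OdM} P.~Ossona de Mendez. \emph{Orientations bipolaires}. PhD thesis, EHESS, Paris, 1994.

\bibitem{RV} A.~Ravsky and O.~Verbitsky. On collinear sets in straight line drawings. arXiv:0806.0253.

\bibitem{Schnyder89} W.~Schnyder. Planar graphs and poset dimension. \emph{Order} 5, 1989.

\bibitem{Schnyder90} W.~Schnyder. Embedding planar graphs on the grid. In \emph{Proc.\ SODA}, 1990.

\bibitem{Steiner} R.~Steiner. A logarithmic bound for simultaneous embeddings of planar graphs. In \emph{Proc.\ Graph Drawing}, 2023.

\bibitem{ZH} H.~Zhang and X.~He. Canonical ordering trees and their applications in graph drawing. \emph{Discrete Comput.\ Geom.} 33, 2005.

\end{thebibliography}

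\end{document}
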